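\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[a4paper,textwidth=450pt,textheight=673pt]{geometry}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Vs}{\mathscr{V}}
\newcommand{\Dd}{\mathbf{D}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dimv}{\underline{dim}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
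\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title{Superconformal quivers and noncommutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 14A22, 14J32}
\keywords{Quivers with superpotential, Calabi-Yau algebras, noncommutative resolutions}

\begin{document}

\begin{abstract}
We extend the consistency theorem for dimer models to arbitrary quivers with superpotential. Suppose that the arrows carry positive R-charges with vanishing beta functions, and that some family of simple representations with at least three parameters contains two members without extensions. We prove that the Jacobi algebra is then $3$-Calabi-Yau and finite over its centre, and that it is a noncommutative crepant resolution, possibly twisted, of a Gorenstein canonical threefold. The Higgs branch is such a threefold already when the central charges satisfy $a=c$ or, with no grading at all, when the theory is anomaly free and its algebra has subexponential growth.
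\end{abstract}

\maketitle

\section*{Introduction}

Many Calabi-Yau threefold singularities are governed by a quiver $Q$ with a superpotential $W$. The Jacobi algebra $A=\Cx Q/(\partial_aW)$ is then a noncommutative crepant resolution in the sense of M.~Van den Bergh \cite{VdB04}. It is finite over its centre, the centre is the ring of functions on the singularity, and suitable moduli spaces of $A$-modules are crepant resolutions with the same derived category as $A$. This happens for quotient singularities \cite{BKR01,Gin06} and for cones over del Pezzo surfaces \cite{VdB04,BP06}. A.~Quintero V\'elez and A.~Boer \cite{QVB10} proved it for the ADE fibered threefolds of \cite{CKV01}.

The converse problem was posed by D.~Berenstein \cite{Ber02} under the name of reverse geometric engineering; see also \cite[\S 5.5]{BD02} and \cite[\S 1]{QVB10}. Given only $Q$ and $W$, how can one tell that they describe a Calabi-Yau singularity? Berenstein's recipe is to compute the centre of $A$ and check that $A$ is finite over it, and he points out that no algorithm is known for doing so. There is one large class with a satisfactory answer. For a dimer model on a torus, $A$ is a $3$-Calabi-Yau algebra and a noncommutative crepant resolution as soon as the arrows admit positive R-charges with vanishing beta functions. This is the consistency theorem, due in its various forms to Broomhead, Mozgovoy and Reineke, Davison, Bocklandt, and Ishii and Ueda \cite{Bro12,MR10,Dav11,Boc12,IU15}. Its proofs use the combinatorics of a graph on a surface, and they concern toric singularities only.

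The purpose of this paper is to prove such a theorem for all quivers and all superpotentials. Fix a dimension vector $\alpha$ with positive entries, and assume that:
\begin{itemize}
\item $W$ is homogeneous for positive R-charges whose beta functions vanish at the ranks $\alpha$;
\item some irreducible family of simple representations of dimension vector $\alpha$ depends on at least three parameters;
\item two non-isomorphic members $M,N$ of this family satisfy $\Ext^1_A(M,N)=0$.
\end{itemize}
The first condition is a system of linear equations and inequalities, the second concerns an explicit affine variety, and the third is the rank of a single matrix. We show in Theorem~\ref{thm:main} that $A$ is then a prime noetherian $3$-Calabi-Yau algebra, finite over its centre, and a twisted noncommutative crepant resolution of a Gorenstein canonical threefold. If $\alpha$ is indivisible there is no twist, and the generic GIT quotients are crepant resolutions derived equivalent to $A$. For isolated singularities, Theorem~\ref{thm:isolated} gives conditions of the same kind which are necessary as well as sufficient.

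The proof has two parts. The first needs no grading. We show that if a simple representation in the closure of the family never has extensions with a different one, then the normalised moduli space $X$ of the family has a canonical twisted noncommutative crepant resolution $\Lambda$, with a ring epimorphism $A\to\Lambda$ (Theorem~\ref{thm:higgs}). For graded theories satisfying the last two conditions above, this hypothesis is equivalent to the single equation $a=c$ between the central charges. It also holds whenever the anomalies cancel and $A$ has subexponential growth. So in either case a moduli space of dimension at least three is forced to be a Calabi-Yau threefold. In the second part we measure the difference between $A$ and $\Lambda$ by a finite dimensional module, and use the beta functions to show that this module is zero.

Several related results should be mentioned. The idea of controlling a complex of length three by the codimension of its support comes from \cite{BKR01} and \cite{VdB04}, where the algebra is known in advance to be of finite global dimension and finite over its centre. For dimer models, Ishii and Ueda \cite{IU08} showed that the moduli spaces are Calabi-Yau even without consistency. Our map $A\to\Lambda$ is a general counterpart of the cancellativization of Beil, Ishii and Ueda \cite{BIU13} and of Beil's cyclic contractions \cite{Bei21}. The relation between beta functions and the asymptotics of Hilbert series was used by Eager \cite{Eag14} in the opposite direction, starting from a noncommutative crepant resolution.

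Section~\ref{sec1} explains the hypotheses and their physical meaning. In Section~\ref{sec2} we construct $\Lambda$. Section~\ref{sec3} compares it with $A$ and ends with examples.

\section{Physical and mathematical context}\label{sec1}

This section fixes our vocabulary. The physical interpretations are included as motivation and are not used in any proof.

Let $Q$ be a finite quiver with vertex set $I$. We compose paths from right to left, so that $a=e_{h(a)}ae_{t(a)}$ for an arrow $a$, and modules are left modules. A superpotential $W$ is a finite linear combination of cycles, and its Jacobi algebra is
$$
A=\Cx Q/(\partial_aW\mid a\in Q).
$$
Together with a dimension vector $\alpha$, these data define an $N=1$ gauge theory with gauge group $\prod_i\mathrm{U}(\alpha_i)$, whose classical vacua are the points of $\Rep(A,\alpha)\sslash\GL(\alpha)$. By a {\it Higgs component} we mean an irreducible component $\Vs$ of $\Rep(A,\alpha)$, with its reduced structure, which contains a simple representation and satisfies
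$$
\dim \Vs\sslash\GL(\alpha)\geq 3.
$$
The normalisation $X$ of $\Vs\sslash\GL(\alpha)$ will be called the {\it Higgs branch}. If the theory describes a D$3$-brane, then $X$ is the space in which the brane moves.

For $u,v\in\mathbb{R}^I$ put
$$
\chi(u,v)=\sum_{a\in Q}\big(u_{h(a)}v_{t(a)}-u_{t(a)}v_{h(a)}\big).
$$
The theory is {\it anomaly free} if $\chi(\alpha,-)=0$. An {\it R-charge} is a choice of positive integers $r_a$ and $w$ such that $W$ is homogeneous of degree $w$ when each arrow $a$ has degree $r_a$. (The physical normalisation is $2r_a/w$.) The {\it beta function} at the vertex $i$ is
$$
\beta_i=w\alpha_i+\sum_{h(a)=i}\Big(r_a-\frac w2\Big)\alpha_{t(a)}+\sum_{t(a)=i}\Big(r_a-\frac w2\Big)\alpha_{h(a)}.
$$
Superconformal invariance requires $\beta_i=0$ for all $i$. These conditions are linear with rational coefficients, so nothing is gained by allowing positive real charges. At leading order in the ranks, the sum $\sum_i\alpha_i\beta_i$ is proportional to the difference $a-c$ of the two central charges \cite{BH06}.

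Finally, $\Ext^1_A(M,N)$ counts massless strings between the branes $M$ and $N$. One expects none when the branes sit at different points. We say that $\Vs$ is {\it generically decoupled} if it contains two non-isomorphic simple representations $M,N$ with $\Ext^1_A(M,N)=0$. This holds, for instance, if some central element of $A$ acts by different scalars on two simple representations in $\Vs$. We say that $\Vs$ is {\it decoupled} if $\Ext^1_A(M,N)=0$ for all non-isomorphic $M,N\in\Vs$ of which at least one is simple.

\section{The Higgs branch and its noncommutative resolution}\label{sec2}

In this section we show that a decoupled Higgs branch is a Calabi-Yau threefold with a twisted noncommutative crepant resolution, and we give two criteria for decoupling.

\subsection{General setup}\label{setup}

Let $\Gamma$ be the Ginzburg dg algebra of $(Q,W)$, so that $H^0(\Gamma)=A$. It is bimodule $3$-Calabi-Yau \cite{Gin06}, \cite[Theorem~6.3]{Kel11}. After base change to $A$, its standard bimodule resolution becomes a complex
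$$
P\colon\ \bigoplus_{i}Ae_i\otimes e_iA\to\bigoplus_{a}Ae_{t(a)}\otimes e_{h(a)}A\to\bigoplus_{a}Ae_{h(a)}\otimes e_{t(a)}A\to\bigoplus_{i}Ae_i\otimes e_iA
$$
in homological degrees $3,2,1,0$. One has $H_0(P)=A$ and $H_1(P)=0$, and $P$ is isomorphic to its bimodule dual with the degrees reversed. In general $P$ is not a resolution.

For $A$-modules $M,N$ we write, with no subscript,
$$
\Ext^i(M,N)=\Hom_{\Dd(\Gamma)}(M,N[i])=H^i\Hom_A(P\otimes_AM,N).
$$
This agrees with $\Ext^i_A(M,N)$ for $i\leq1$. The shift $[3]$ is a Serre functor on the finite dimensional objects of $\Dd(\Gamma)$ \cite[Lemma~4.1]{Kel08}. For finite dimensional modules we thus have $\Ext^i(M,N)\cong\Ext^{3-i}(N,M)^*$, and the Euler characteristic of $\Ext^\bullet(M,N)$ is $\chi(M,N):=\chi(\dimv M,\dimv N)$.

Fix a Higgs component $\Vs$ with normalisation $\widetilde\Vs$, and put $n=\sum_i\alpha_i$. Let
$$
R=\Cx[\widetilde\Vs]^{\GL(\alpha)},\qquad B=\big(\Cx[\widetilde\Vs]\otimes\End(\Cx^n)\big)^{\GL(\alpha)}.
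$$
We recall some invariant theory; see \cite{LBP90}. The ring $\Cx[\Vs]^{\GL(\alpha)}$ is generated by traces of cycles, and the simple representations form a principal $\GL(\alpha)/\Cx^\times$-bundle over an open subset of the quotient. Hence $X=\Spec R$, the ring $R$ is finite over the subring generated by the traces, and the traces generate the fraction field $K$ of $R$. A geometric point $x\in X(k)$ determines a semisimple $A\otimes k$-module $M_x$. Let $U\subseteq X$ be the open subset where $M_x$ is simple. The $R$-algebra $B$ is finite, and it is Azumaya of degree $n$ over $U$. So $D=B\otimes_RK$ is a central simple algebra, and the tautological representation gives a homomorphism
$$
\rho\colon A\longrightarrow B\subseteq D.
$$

Over $U$ the algebra $B$ is spanned by $\rho(A)$, so every $R$-order in $D$ containing $\rho(A)$ agrees with $B$ there. By Posner's theorem the central localisation of $\rho(A)$ is central simple of degree $n$. Its centre contains the traces, so it is all of $D$. In particular $A\to D$ is a ring epimorphism:
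\begin{equation}\label{eq:epi}
D\otimes_AD=D.
\end{equation}
Note also that if $x$ lies over the generic point of $X$, then $M_x\cong M_{x'}$ only for $x'=x$.

For an $R$-order $\Lambda\subseteq D$ containing $\rho(A)$, put $P_\Lambda=\Lambda\otimes_AP\otimes_A\Lambda$. This is a complex of projective $\Lambda$-bimodules, which we view as coherent sheaves on $X\times X$. It is self-dual, and the duality interchanges the two factors of $X\times X$.

\begin{lem}\label{lem:orth}
Assume that $\Vs$ is decoupled. Let $x,x'\in X(k)$ be geometric points, one of them in $U$, with $M_x\not\cong M_{x'}$. Then $\Ext^\bullet(N',N)=0$ for all finite dimensional $A\otimes k$-modules $N,N'$ whose composition factors are summands of $M_x,M_{x'}$ respectively. Moreover, $P_\Lambda$ is exact at $(x,x')$.
\end{lem}

\begin{proof}
Consider the open subset of $\Vs\times\Vs$ formed by non-isomorphic pairs with a simple member. By hypothesis and Serre duality, the complex computing $\Ext^\bullet$ is exact at its closed points, hence at all its geometric points. Thus $\Ext^\bullet(M_{x'},M_x)=0$. The first claim follows by taking summands and extensions.

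If $b\in A\otimes k$ annihilates $M_x$, then $b^n=0$ in the fibre $\Lambda(x)$ by the Cayley-Hamilton identity. So the composition factors over $A\otimes k$ of any $\Lambda(x)$-module are summands of $M_x$. The fibre of $P_\Lambda$ at $(x,x')$ is dual to the complex computing $\Ext^\bullet(\Lambda(x'),\Lambda(x)^*)$, and is therefore exact. Since the terms of $P_\Lambda$ are projective, Nakayama's lemma finishes the proof.
\end{proof}

We shall make repeated use of the acyclicity lemma \cite{PS73}, in the following form. Let $F_s\to\cdots\to F_0$ be a complex of finite modules of depth at least $\delta\geq s$ over a noetherian local ring, with $H_i$ of finite length for $i>0$. Then $H_i=0$ for $i>0$, and $H_0$ has depth at least $\delta-s$.

\begin{cor}\label{cor:dim}
If $\Vs$ is decoupled then $\dim X=3$.
\end{cor}

\begin{proof}
Localise $P_B$ at the generic point of the diagonal. We obtain a complex of free modules, of length three, over a regular local ring of dimension $\dim X$. Its homology has finite length by Lemma~\ref{lem:orth}, and $H_0=D\neq0$. Hence $\dim X\leq3$.
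\end{proof}

\subsection{Two criteria for decoupling}

In the presence of an R-charge, decoupling can be tested on one pair of representations.

\begin{prop}\label{prop:ac}
Fix an R-charge and assume that $\Vs$ is generically decoupled. Then $\sum_i\alpha_i\beta_i\leq0$, with equality if and only if $\Vs$ is decoupled.
\end{prop}

\begin{proof}
The R-charge defines a contracting action of $\Cx^\times$ on $\Rep(A,\alpha)$, which preserves the component $\Vs$. So $\Cx[\widetilde\Vs\times\widetilde\Vs]$ is a normal domain, nonnegatively graded with $\Cx$ in degree zero. The complexes $\Hom_A(P\otimes_AM,N)$ form a complex of graded free modules over this ring. Since $\chi(\alpha,\alpha)=0$, the hypothesis says that it is generically exact. Let $\Delta$ be its determinant \cite[Appendix~A]{GKZ94}, a nonzero rational function, with the convention that the minor of the middle differential is in the numerator. The generators of the four terms of $P$ have degrees $0$, $r_a$, $w-r_a$ and $w$. Hence $\Delta$ is homogeneous of degree
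$$
\sum_a(w-2r_a)\alpha_{h(a)}\alpha_{t(a)}-w\sum_i\alpha_i^2=-\sum_i\alpha_i\beta_i.
$$

Let $\Omega$ be the open set of non-isomorphic pairs with a simple member. Its complement has codimension at least two. On $\Omega$ both $\Ext^0$ and $\Ext^3$ vanish, so the complex is locally homotopy equivalent to a square matrix, whose determinant is $\Delta$ up to a unit. Thus $\Delta$ is regular on $\Omega$, and vanishes there exactly where $\Ext^1\neq0$. By normality $\Delta$ is regular everywhere, so its degree is nonnegative. The degree is zero if and only if $\Delta$ is a unit, that is, if and only if $\Delta$ has no zero on $\Omega$.
\end{proof}

The second criterion needs no grading. Recall that $A$ has subexponential growth if the dimension of the span of the paths of length at most $r$ is $e^{o(r)}$.

\begin{prop}\label{prop:growth}
If the theory is anomaly free and $A$ has subexponential growth, then $\Vs$ is decoupled.
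\end{prop}

\begin{proof}
Suppose not. Passing to a composition factor, we find a simple $M\in\Vs$ and a finite dimensional simple module $S\not\cong M$ with $\Ext^\bullet(M,S)\neq0$. As $\chi(\alpha,-)=0$, this condition on $M$ is locally the vanishing of one determinant. Since $\dim X\geq3$, there are infinitely many pairwise non-isomorphic simple representations $M_1,M_2,\dots\in\Vs$, different from $S$, with
$$
\dim\Ext^1(M_j,S)=\dim\Ext^1(S,M_j)\neq0.
$$
For $j\neq k$ there is a uniserial module $G_{jk}$ whose factors, from the top, are either $M_j,M_k$ or $M_j,S,M_k$. This is clear if $\Ext^1(M_j,M_k)\neq0$. Otherwise $\Ext^2(M_j,M_k)=0$ too. If $0\to M_k\to G\to S\to0$ is non-split, a nonzero class in $\Ext^1(M_j,S)$ then lifts to $\Ext^1(M_j,G)$, and the lift defines $G_{jk}$.

Let $J$ be the annihilator of $S\oplus M_1\oplus\cdots\oplus M_m$. The $J$-adic completion of $A$ is Morita equivalent to a completed path algebra with relations, on vertices $0,1,\dots,m$ corresponding to these simple modules. The numbers of arrows and of minimal relations between two vertices are bounded by the dimensions of $\Ext^1_A$ and $\Ext^2_A$, hence by a constant independent of $m$. Factor out the loops at the vertex $0$, which act as zero on all the $G_{jk}$, and let $A'$ be the corner algebra of the quotient at the vertices $1,\dots,m$.

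The algebra $A'$ is topologically generated by the paths $j\to k$ and $j\to0\to k$. Its relations are the old ones, extended by an arrow at each end which lies at the vertex $0$. So there are at most $c$ relations from $j$ to $k$, where the integer $c\geq1$ is independent of $m$. Eliminate redundant generators, so that no relation has a linear term. The module $G_{jk}$ shows that at least one generator from $j$ to $k$ remains whenever $j\neq k$.

We now argue as Golod and Shafarevich did \cite{GS64}. Let $\mf$ be the radical of $A'$ and $b_r=\dim A'/\mf^r$. The module $\mf e_j/\mf^{r+1}e_j$ is a quotient of the sum of the modules $A'e_k/\mf^re_k$, one for each generator $j\to k$. The kernel is an image of the sum of the modules $A'e_k/\mf^{r-1}e_k$, one for each relation from $j$ to $k$. Summing over $j$ gives
$$
b_{r+1}\geq(m-1)b_r-cm\,b_{r-1}.
$$
For $m=4c+2$, induction yields $b_{r+1}\geq2c\,b_r$. But $b_r\leq\dim A/J^{2r}$, and $A/J^{2r}$ is spanned by paths of length $O(r)$ because $J$ has finite codimension. So $A$ has exponential growth, a contradiction.
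\end{proof}

\subsection{Lattices along a divisor}

For the rest of this section we assume that $\Vs$ is decoupled. The complement of $U$ may contain divisors, and along each of them we have to find the right order.

Let $E\subseteq X$ be a prime divisor and $O$ the strict henselisation of the local ring $R_E$. Write $\varpi$ for a uniformiser, $\kappa$ for the residue field and $F$ for the fraction field. As $F$ has trivial Brauer group, $D\otimes_KF\cong\End_F(F^n)$. By a {\it lattice} we mean an $A$-stable $O$-lattice in $F^n$. The order $B_O=O\rho(A)$ is semiperfect, and its simple modules $Z_1,\dots,Z_r$ are the distinct simple summands of $M_x$ for the point $x\in X(\kappa)$. Let $\kappa_j\subseteq\kappa$ be the field generated over $\Cx$ by the values on $A$ of the character of $Z_j$. The compositum of the $\kappa_j$ has transcendence degree two. We call $Z_j$ {\it fixed} if $\kappa_j=\Cx$ and {\it mobile} if $\trdeg\kappa_j=2$.

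Any finite collection of lattices is defined, together with the $Z_j$, over a discrete valuation ring $O_0\subseteq O$ which is essentially \'etale over $R_E$. We use the same letters for these models, and write $\kappa_0$ and $F_0$ for the residue field and the fraction field of $O_0$. Let $\Os$ be the localisation of $O_0\otimes_\Cx O_0$ at the kernel of the multiplication map to $\kappa_0$. It is a regular local ring of dimension four. For two lattices $L,L'$, let $C(L,L')$ be the localisation of $L^*\otimes_AP\otimes_AL'$, a complex of free $\Os$-modules, and put $H(L,L')=H_0\,C(L,L')$.

Two observations will be used throughout. First, the dual of $C(L,L')$ is naturally $C(L',L)$, with the degrees reversed and the two copies of $O_0$ interchanged. Second, the fibre of $H(L,L')$ at a geometric point $(y,y')$ is dual to $\Hom_A(L'(y'),L(y))$. If this fibre is nonzero, then some simple quotient of $L'(y')$ is a composition factor of $L(y)$.

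\begin{lem}\label{lem:pair}
Let $L,L'$ be lattices with no fixed simple quotient.
\begin{enumerate}
\item $C(L,L')$ is a resolution of $H(L,L')$.
\end{enumerate}
Assume in addition that $\trdeg\kappa_j\kappa_k=2$ for all simple quotients $Z_j$ of $L$ and $Z_k$ of $L'$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The evaluation map $H(L,L')\to F_0$ is injective.
\item If $L\subseteq L'$ and the induced map $H(L',L)\to H(L,L)$ is surjective, then $L=L'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\qf_0$ be the prime $(\varpi\otimes1,1\otimes\varpi)$, of height two. Consider a prime in the support of the homology of $C(L,L')$ which does not contain $\qf_0$. One of its projections is the generic point of $X$, so by Lemma~\ref{lem:orth} it lies over the diagonal of $X$. Since $O_0$ is unramified over $R_E$, it is the diagonal prime of $\Os$, of height three.

In $\Os/\qf_0$ the two copies of $\kappa_0$ intersect in $\Cx$. As no simple quotient is fixed, both $H(L,L')$ and $H(L',L)$ vanish at $\qf_0$. So $C(L,L')_{\qf_0}$ is homotopy equivalent to a square matrix. Its determinant is a unit in codimension one, hence a unit. The support of the homology therefore has codimension at least three. The acyclicity lemma gives (1), and shows that all associated primes of $H(L,L')$ have height three.

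For (2), suppose that one of these primes $\qf$ contains $\qf_0$, and let $(y,y')$ be a geometric point over it. The dual complex also has nonzero $H_0$ at $\qf$. Thus there are simple quotients $Z_j$ of $L$ and $Z_k$ of $L'$, and indices $j',k'$, with
$$
Z_j(y)\cong Z_{j'}(y'),\qquad Z_k(y')\cong Z_{k'}(y).
$$
The resulting identities between characters hold in $\Os/\qf$. Reducing them modulo the maximal ideal shows that $j'=j$ and $k'=k$. So the two embeddings of $\kappa_0$ in $\Os/\qf$ agree on $\kappa_j\kappa_k$, and $\Os/\qf$ has transcendence degree two. This is impossible for a prime of height three. Hence the diagonal prime is the only associated prime, and there the evaluation map is an isomorphism by \eqref{eq:epi}.

In the situation of (3), the map $H(L',L)\to H(L,L)$ commutes with evaluation, so it is also injective by (2). By (1), the map $C(L',L)\to C(L,L)$ is a quasi-isomorphism, and then so is its dual $C(L,L)\to C(L,L')$. Evaluating, we get $\langle L^*,L'\rangle=\langle L^*,L\rangle=O_0$. This means that $L'\subseteq L$.
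\end{proof}

\begin{prop}\label{prop:lattice}
There is a lattice all of whose simple quotients are mobile, and it is unique up to multiplication by a scalar.
\end{prop}

\begin{proof}
For a nonempty set $J$ of indices, choose an idempotent $\epsilon_J\in B_O$ acting as the identity on $Z_j$ for $j\in J$ and as zero on the others. If $L'$ is a lattice, then $L=B_O\epsilon_JL'$ is a lattice whose simple quotients have indices in $J$, and no composition factor of $L'/L$ has its index in $J$. For existence it is therefore enough to find one mobile $Z_j$.

Suppose there is none. Choose $j$ with $\trdeg\kappa_j=1$ and let $J=\{k\mid\trdeg\kappa_j\kappa_k=2\}$. This set is nonempty, and contains neither $j$ nor the index of a fixed module. Take a lattice $L'$ whose only simple quotient is $Z_j$, and put $L=B_O\epsilon_JL'$. Then $L\neq L'$. The cokernel of $H(L',L)\to H(L,L)$ is the localisation of $(L^*/L'^*)\otimes_AL$. Its fibre at the closed point is dual to $\Hom_{B_O}(L/\varpi L,L'/L)$, after extension of scalars to $\kappa$, and this space is zero. This contradicts Lemma~\ref{lem:pair}(3).

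Now let $L,L'$ be two lattices with only mobile simple quotients, scaled so that $L\subseteq L'$ and $L\not\subseteq\varpi L'$. By Lemma~\ref{lem:pair}(2), evaluation identifies both $H(L',L)$ and $H(L,L)$ with $O_0$. Hence $L=L'$ by Lemma~\ref{lem:pair}(3).
\end{proof}

Let $L_E$ be this lattice. By uniqueness, the order $\End_O(L_E)\subseteq D\otimes_KF$ is Galois invariant. It therefore descends to the henselisation of $R_E$, and so to an Azumaya $R_E$-order $\Lambda_E\subseteq D$. If $E$ meets $U$ then $\Lambda_E=B_E$. It follows that
$$
\Lambda=\bigcap_E\Lambda_E
$$
is a reflexive $R$-order which contains $\rho(A)$ and is Azumaya in codimension one. From now on $\Lambda$ denotes this order.

\subsection{The resolution}

A prime affine algebra, finite over its centre, is homologically homogeneous if all its simple modules have the same projective dimension. Following \cite{SVdB17}, a {\it twisted noncommutative crepant resolution} of a normal Gorenstein domain $R$ is a homologically homogeneous reflexive $R$-order in a central simple algebra which is Azumaya in codimension one. If it is of the form $\End_R(G)$ with $G$ reflexive, it is a {\it noncommutative crepant resolution} \cite{VdB04}.

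We can now prove the main result of this section. By Propositions~\ref{prop:ac} and~\ref{prop:growth}, it applies to every generically decoupled Higgs component with $\sum_i\alpha_i\beta_i=0$, and to every Higgs component of an anomaly free theory of subexponential growth.

\begin{thm}\label{thm:higgs}
Let $\Vs$ be a decoupled Higgs component. Then:
\begin{enumerate}
\item $P_\Lambda$ is a bimodule resolution of $\Lambda$. In particular $\Lambda$ is bimodule $3$-Calabi-Yau, and the restriction functor $\Dd(\Lambda)\to\Dd(\Gamma)$ is fully faithful.
\item $X$ is a Gorenstein threefold with canonical singularities and trivial canonical sheaf, and $\Lambda$ is a twisted noncommutative crepant resolution of $R$.
\item If $\alpha$ is indivisible, then $\Lambda$ is a noncommutative crepant resolution of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that the augmented complex $P_\Lambda\to\Lambda\to0$ is not exact, and let $\qf\subseteq R\otimes R$ be a minimal prime in the support of its homology. Let $\pf,\pf'$ be the two projections of $\qf$, of heights $c,c'$, and let $e$ be the dimension of the subvariety defined by $\qf$. Since $\Lambda$ is reflexive, the depth formula for flat maps \cite[Proposition~1.2.16]{BrH93} shows that the depth $\delta$ of $(\Lambda\otimes\Lambda)_\qf$ satisfies
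\begin{equation}\label{eq:depth}
\delta\geq\min(c,2)+\min(c',2)+(6-c-c'-e).
\end{equation}
The acyclicity lemma forces $\delta\leq3$.

If $\qf$ lies on the diagonal, then $c=c'$ and $e=3-c$, so \eqref{eq:depth} leaves only $c=0$. In that case $\delta=3$, the higher homology vanishes, and $H_0=D$ by \eqref{eq:epi}. This is a contradiction.

So $\qf$ lies off the diagonal, where the augmented complex is $P_\Lambda$ itself. By self-duality the support is symmetric there, and we may assume that $c'\leq c$. Then \eqref{eq:depth} gives $c'\leq1$, and Lemma~\ref{lem:orth} excludes $c'=0$. Thus $\pf'$ is the generic point of a divisor $E$.

We claim that $H_0(P_\Lambda)_\qf=0$. If not, at a geometric point $(x,x')$ over $\qf$ there is a nonzero $A$-linear map $\Lambda(x')\to\Lambda(x)^*$. The source is a sum of copies of the fibre of $L_E$, so a mobile summand of $M_{x'}$ is also a summand of $M_x$. Hence the residue field of $\pf'$ is algebraic over that of $\pf$. This gives $c=1$ and $e=2$, so $\delta\geq4$, which is false.

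By the claim, $(P_\Lambda)_\qf$ is homotopy equivalent to a complex of projectives of length two. Therefore $\delta\leq2$, and $c=1$. The claim now applies to the dual complex as well, and the length drops to one. As $\delta\geq2$, the acyclicity lemma gives a final contradiction. So $P_\Lambda$ is a resolution. It is self-dual and it computes $\Lambda\Lot_\Gamma\Lambda$, which proves (1).

By (1), every simple $\Lambda$-module has projective dimension three, so $\Lambda$ is homologically homogeneous. For such an algebra, Stafford and Van den Bergh \cite[Theorem~1.1 and \S 2]{StVdB08} show that $\Lambda$ is Cohen-Macaulay over its centre $R$ and that $R$ has rational singularities. They also show that $\omega_R$ is the centre of the inverse of the bimodule $\Ext^3_{\Lambda^e}(\Lambda,\Lambda^e)$. Here that bimodule is $\Lambda$, so $\omega_R\cong R$. Rational Gorenstein singularities are canonical, and (2) follows.

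The right ideal $e_iD$ has reduced dimension $\alpha_i$, so the index of $D$ divides every $\alpha_i$. If $\alpha$ is indivisible, then $D=\End_K(K^n)$. Let $G\subseteq K^n$ be the reflexive hull of a nonzero cyclic $\Lambda$-submodule. The inclusion $\Lambda\subseteq\End_R(G)$ of reflexive modules is an equality in codimension one, because Azumaya orders are maximal. This proves (3).
\end{proof}

\begin{exam}
By a theorem of Dao \cite[Theorem~3.1]{Dao10}, a factorial isolated hypersurface singularity of dimension three has no noncommutative crepant resolution. It therefore never occurs on a decoupled Higgs branch with indivisible $\alpha$, whatever the quiver. This applies to the canonical singularity $x_1^2+x_2^3+x_3^7+x_4^{41}=0$.
\end{exam}

\section{Superconformal quivers}\label{sec3}

We now compare $A$ with $\Lambda$. Throughout this section we fix an R-charge and assume that all $\alpha_i$ are positive. In the first two subsections we also assume that $\Vs$ is decoupled.

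\subsection{The module $T$}

The algebras $A$, $R$ and $B$ are graded. The construction of $\Lambda$ is canonical, so $\Lambda$ is stable under $\Cx^\times$ and is graded too. Its grading is bounded below, but it may have negative components. Let $S_i$ be the simple module at the vertex $i$. The representation $\bigoplus_iS_i^{\alpha_i}$ belongs to $\Vs$, and the only point of $X$ over it is the vertex $o$ of the cone. By Lemma~\ref{lem:orth} we have $\Ext^\bullet(S_i,M_x)=0$ for all $x\in U\setminus\{o\}$. In particular the theory is anomaly free.

For an $A$-module $S$ put
$$
K_S=\Lambda\Lot_\Gamma S=\Lambda\otimes_AP\otimes_AS.
$$
This is the left adjoint of restriction. By Theorem~\ref{thm:higgs}, we have $K_S\cong S$ whenever $S$ is a $\Lambda$-module.

Fix a simple representation $M\in\Vs$. It is a $\Lambda$-module, since $\Lambda=B$ over $U$. We make $M[q,q^{-1}]$ into a graded $\Lambda$-module by letting an element $\lambda$ of degree $m$ act as $\lambda q^m$. Because the charges are positive, $M[q]$ is an $A$-submodule. Define
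$$
L=\Lambda\cdot M[q],\qquad T=L/M[q].
$$
Then $T$ is a finite dimensional graded $A$-module.

\begin{lem}\label{lem:T}
If $K_T=0$, then $\rho\colon A\to\Lambda$ is an isomorphism.
\end{lem}

\begin{proof}
For large $m$, the module $T$ is a quotient of the finite dimensional $\Lambda$-module $N=L/q^mL$. By adjunction $\Ext^3(T,N)=0$, so $\Hom(N,T)=0$ and $T=0$. Hence $M[q]/qM[q]=\bigoplus_iS_i^{\alpha_i}$ is a $\Lambda$-module. Since restriction is fully faithful, so is each summand $S_i$. Writing $A=A_0\oplus A_+$, we obtain $K_{A_0}\cong A_0$. In particular
$$
\Lambda\otimes_AA_0=A_0,\qquad\operatorname{Tor}_1^A(\Lambda,A_0)=0.
$$
By the graded Nakayama lemma, the first equality shows that $\rho$ is surjective. Its kernel $J$ lies in $A_+$, and the second equality reads $J=JA_+$. So $J=0$.
\end{proof}

\begin{lem}\label{lem:N}
We have $K_T\cong\Ns[1]$, where $\Ns$ is a finitely generated graded $\Lambda$-module of projective dimension at most two, supported on $(X\setminus U)\cup\{o\}$. The module $\Ns$ has no nonzero finite dimensional submodule.
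\end{lem}

\begin{proof}
The composition factors of $T$ are among the $S_i$, so $K_T$ is exact on $U\setminus\{o\}$. Its terms are torsion free, so $H_3(K_T)=0$. The map $\Lambda\otimes_AM[q]\to\Lambda\otimes_AL=L$ is onto, so $H_0(K_T)=0$.

The module $H_2(K_T)$ is contained in the cokernel of an injective map of reflexive modules. It therefore suffices to show that it vanishes at the generic point of every divisor $E$. After passing to the strict henselisation, $K_T$ becomes a sum of copies of $L_E^*\otimes_AP\otimes_AT$. The third homology of the reduction of this complex modulo $\varpi$ is $\Hom(L_E/\varpi L_E,T\otimes\kappa)$. This is zero, because the simple quotients of $L_E$ are mobile and the $S_i$ are defined over $\Cx$. So the third differential is split injective at $E$. There $H_2$ is a torsion submodule of a free module, and it vanishes.

Thus $K_T\cong\Ns[1]$, and splitting off the term in degree zero gives a projective resolution of $\Ns$ of length two. As $\Lambda$ is Cohen-Macaulay of dimension three, $\Ns$ has positive depth at every closed point.
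\end{proof}

The next lemma restricts the behaviour of $\Ns$ along a curve. We write a hat for completion at a closed point $z\in X$.

\begin{lem}\label{lem:curve}
Assume that $\dim\Supp\Ns\leq1$, and let $z\neq o$ be a closed point of $X$. Then $\epsilon\widehat\Ns=0$ for some nonzero idempotent $\epsilon\in\widehat\Lambda$.
\end{lem}

\begin{proof}
We may assume that $\Ns\neq0$. By Lemma~\ref{lem:N} there is a homogeneous $f\in R$ of positive degree such that $\Ns$ is free of finite rank over $\Cx[f]$. For $c\in\Cx$ put $N=\Ns/(f-c)\Ns$, and consider the triangle
$$
\Ns\xrightarrow{\,f-c\,}\Ns\xrightarrow{\ \pi\ }N\xrightarrow{\ \partial\ }\Ns[1].
$$
The class $\nu=\pi[1]\circ\partial\in\Ext^1(N,N)$ is that of $\Ns/(f-c)^2\Ns$. It is represented by the derivation which sends $b\in A$ to the derivative at $f=c$ of the matrix of $b$ on $\Ns$.

Let $\eta\colon T\to\Ns[1]$ be the unit of the adjunction, and put $\varphi=\pi[1]\circ\eta\in\Ext^1(T,N)$. We claim that $\nu=\varphi\circ g$ for some $g\in\Hom(N,T)$. By Serre duality it is enough to show that every $\xi\colon N[1]\to N[3]$ with $\xi\circ\varphi=0$ satisfies $\xi\circ\nu=0$. But $\xi\circ\pi[1]$ is a morphism in $\Dd(\Lambda)$, by full faithfulness, and its composite with $\eta$ is zero. So it is zero by adjunction, and the claim follows.

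Represent $\varphi$ by a derivation $\psi\colon A\to\Hom_\Cx(T,N)$. Inner derivations have trace zero, so
$$
\frac{d}{df}\Big|_{f=c}\tr_\Ns(b)=\tr_N\big(\psi(b)g\big)=\tr_T\big(g\psi(b)\big).
$$
Now $g\psi$ is a derivation with values in $\End_\Cx(T)$. It vanishes on the square of the annihilator of $T$, which contains $A_{\geq m}$ for some $m>0$ independent of $c$. For homogeneous $b\in A_{\geq m}$, the polynomial $\tr_\Ns(b)\in\Cx[f]$ is thus constant and homogeneous of positive degree, hence zero. Therefore $A_+$ acts nilpotently on $N$.

On the other hand, $A_+$ does not act nilpotently on every simple $\Lambda$-module at $z$. If it did, then $\rho(A_{\geq m})\subseteq\mf_z\Lambda$ for large $m$. The character of $M_z$ would vanish on $A_{\geq m}$, and we would have $z=o$. Taking $c=f(z)$, we find a simple module at $z$ which is not a composition factor of $N$. By Nakayama's lemma, a corresponding primitive idempotent of $\widehat\Lambda$ annihilates $\widehat\Ns$.
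\end{proof}

\subsection{Beta functions and Hilbert series}

So far the individual beta functions have played no role. They enter through the following computation.

\begin{lem}\label{lem:beta}
Assume that $\beta_i=0$ for all $i$. Then $\dim\Supp\Ns\leq1$, and $\chi(T,N)=0$ for every simple $\Lambda$-module $N$ supported at a point other than $o$.
\end{lem}

\begin{proof}
For a finite graded $R$-module $G$, the Hilbert series has an expansion
$$
\sum_m\dim G_m\,e^{-ms}=\gamma\rk(G)\,s^{-3}+d(G)\,s^{-2}+O(s^{-1})\qquad(s\to0^+),
$$
where $\gamma>0$ depends only on $R$. The function $d$ is additive, and we extend it to complexes by alternating sums. Raising all degrees by $k$ decreases $d(G)$ by $k\gamma\rk(G)$. If $G$ is torsion, then $d(G)=0$ if and only if $\dim\Supp G\leq1$.

Define $\mathbf{d}\in\mathbb{R}^I$ by $\mathbf{d}_i=d(\Lambda e_i)$. The module $\Lambda e_i$ has rank $n\alpha_i$, and $K_{S_i}$ is the complex
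$$
\Lambda e_i(-w)\to\bigoplus_{h(a)=i}\Lambda e_{t(a)}(r_a-w)\to\bigoplus_{t(a)=i}\Lambda e_{h(a)}(-r_a)\to\Lambda e_i.
$$
Consequently
$$
d(K_{S_i})=\chi(\dimv S_i,\mathbf{d})+\gamma n\Big(w\alpha_i+\sum_{h(a)=i}(r_a-w)\alpha_{t(a)}+\sum_{t(a)=i}r_a\alpha_{h(a)}\Big).
$$
Since the theory is anomaly free, the expression in brackets is $\beta_i=0$. For the same reason $K_{S_i}$ has rank zero, so shifting its grading does not change $d$. By additivity,
\begin{equation}\label{eq:dK}
d(K_S)=\chi(\dimv S,\mathbf{d})
\end{equation}
for every finite dimensional graded $A$-module $S$.

Let $\Sigma_1,\dots,\Sigma_p$ be the graded simple $\Lambda$-modules up to shift. They are supported at $o$, and they are the tops of the indecomposable graded projective modules. Hence any real valued function on finitely generated graded projectives which is additive and invariant under shift is a linear combination of the functions $\dim\Hom_\Lambda(-,\Sigma_k)$. Its values on the modules $\Lambda e_i$ then form a vector in
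$$
\Es=\sum_k\mathbb{R}\,\dimv\Sigma_k\subseteq\mathbb{R}^I.
$$
For example, $\dimv N\in\Es$ for every finite dimensional $\Lambda$-module $N$, and in particular $\alpha\in\Es$. Since $K_{\Sigma_k}\cong\Sigma_k$, formula \eqref{eq:dK} gives $\chi(\Es,\mathbf{d})=0$.

For a graded projective module $G$, the Hilbert series of the graded $\Cx[q]$-module $\Hom_\Lambda(G,L)$ has the form $n^{-1}\rk(G)s^{-1}+\ell(G)+O(s)$. Raising the degrees of $G$ by $k$ increases $\ell(G)$ by $kn^{-1}\rk(G)$. So $d+\gamma n\ell$ is invariant under shift. Moreover $\ell(\Lambda e_i)=\alpha_i/2+\dim e_iT$. We conclude that
$$
\sigma:=\mathbf{d}+\gamma n\dimv T\in\Es.
$$

Now pair this equation with $\mathbf{d}$. As $\chi$ is antisymmetric and $\chi(\sigma,\mathbf{d})=0$, we get $\chi(\dimv T,\mathbf{d})=0$. By \eqref{eq:dK} this means that $d(\Ns)=0$, which is the first assertion. If $N$ is a simple $\Lambda$-module supported away from $o$, then $\Ext^\bullet(N,\Sigma_k)=\Ext^\bullet_\Lambda(N,\Sigma_k)=0$ for all $k$. So $\dimv N$ pairs to zero with $\sigma$. It also pairs to zero with $\mathbf{d}$, since it lies in $\Es$. The second assertion follows.
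\end{proof}

\subsection{The consistency theorem}

We can now prove the result announced in the introduction.

\begin{thm}\label{thm:main}
Let $(Q,W)$ be a quiver with superpotential and $\alpha$ a dimension vector with positive entries. Assume that there is an R-charge with $\beta_i=0$ for all $i$, and that $\Rep(A,\alpha)$ has a generically decoupled Higgs component $\Vs$. Then $\Vs\sslash\GL(\alpha)$ is a normal Gorenstein threefold with canonical singularities, and its coordinate ring is the centre of $A$. The algebra $A$ is bimodule $3$-Calabi-Yau, and it is a twisted noncommutative crepant resolution of its centre.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:ac} the component $\Vs$ is decoupled, so everything above applies. We show that $\Ns=0$.

Let $z\neq o$ be a closed point, and take a minimal projective resolution
$$
0\to G_2\to G_1\to G_0\to\widehat\Ns\to0
$$
over the semiperfect ring $\widehat\Lambda$. The projective cover of a simple module $N$ at $z$ occurs in $G_j$ with multiplicity $\dim\Ext^j_\Lambda(\Ns,N)=\dim\Ext^{j+1}(T,N)$. Lemma~\ref{lem:beta} therefore gives $G_1\cong G_0\oplus G_2$. It also allows us to choose an idempotent $\epsilon$ as in Lemma~\ref{lem:curve}. We obtain an exact sequence
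$$
0\to\epsilon G_2\to\epsilon G_1\to\epsilon G_0\to0
$$
of finitely generated $\epsilon\widehat\Lambda\epsilon$-modules whose middle term is isomorphic to the sum of the outer terms. Over an algebra which is finite over a commutative noetherian ring, such a sequence splits, by Miyata's theorem \cite{Miy67}.

The ring $\widehat R$ is a normal domain and $\widehat\Lambda$ is Azumaya in codimension one. So $\epsilon$ generates the unit ideal in codimension one, and the functor $G\mapsto\epsilon G$ is fully faithful on reflexive $\widehat\Lambda$-modules. It follows that $G_1\to G_0$ is split surjective, that is, $\widehat\Ns=0$.

Thus $\Ns$ is supported at $o$, and it is zero by Lemma~\ref{lem:N}. By Lemma~\ref{lem:T} we have $A\cong\Lambda$. Each $r\in R$ is now the trace of the element $r/n$ of $A$, so $X=\Vs\sslash\GL(\alpha)$. The remaining assertions follow from Theorem~\ref{thm:higgs}.
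\end{proof}

\begin{cor}\label{cor:derived}
In the situation of Theorem~\ref{thm:main}, assume that $\alpha$ is indivisible. Then $A$ is a noncommutative crepant resolution of its centre. For every generic stability parameter $\theta$, the quotient $Y=\Vs\sslash_\theta\GL(\alpha)$ is a crepant resolution of $X$, and
$$
\Dd^b(\operatorname{Coh}Y)\cong\Dd^b(\operatorname{mod}A).
$$
\end{cor}

\begin{proof}
The first claim is Theorem~\ref{thm:higgs}(3). The variety $Y$ is the component of the fine moduli space of $\theta$-stable modules which is birational to $X$. Since $Y$ is a threefold, $\dim Y\times_XY\leq4=\dim X+1$. Under this inequality, the remaining claims are \cite[Theorem~6.3.1]{VdB04}.
\end{proof}

For isolated singularities the same method gives a complete characterisation.

\begin{thm}\label{thm:isolated}
Fix an R-charge and a dimension vector $\alpha$ with positive entries. Let $\Vs$ be a Higgs component whose Higgs branch $X$ is smooth away from $o$. Then $\rho$ identifies $A$ with a twisted noncommutative crepant resolution of $R$ if and only if:
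\begin{enumerate}
\item $\Vs$ is generically decoupled;
\item $\sum_i\alpha_i\beta_i=0$;
\item $M_x$ is simple outside a subset of $X$ of codimension at least two.
\end{enumerate}
\end{thm}

\begin{proof}
Assume the three conditions. Then $\Vs$ is decoupled by Proposition~\ref{prop:ac}, and $\dim\Supp\Ns\leq1$ by (3) and Lemma~\ref{lem:N}. At a point $z\neq o$ the Cohen-Macaulay module $\Lambda$ is free over $R$. Being Azumaya in codimension one, $\Lambda$ is Azumaya at $z$. So every nonzero idempotent of $\widehat\Lambda$ generates the unit ideal, and Lemma~\ref{lem:curve} gives $\widehat\Ns=0$. As before, $\Ns=0$ and $A\cong\Lambda$.

Conversely, if $A$ is a twisted noncommutative crepant resolution of $R$, then it is Azumaya in codimension one, which is (3). The central subring $R$ acts on a representation over $x\in X$ by evaluation at $x$. Two non-isomorphic members of $\Vs$, one of them simple, lie over different points, so they have no extensions. Thus $\Vs$ is decoupled. This gives (1), and (2) follows from Proposition~\ref{prop:ac}.
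\end{proof}

We close with two illustrations of Theorem~\ref{thm:main} and a test of its hypotheses.

\begin{exam}
Let $(Q,W)$ come from a dimer model on a torus, and take $\alpha=(1,\dots,1)$. An R-charge with $\beta_i=0$ is a consistent R-charge in the sense of \cite{Boc12}. The representations with all arrows nonzero are simple, and their isomorphism classes form a three-dimensional torus \cite[\S 5]{IU08}. The boundary cycles of the faces define a central element which is not constant on this torus. So Theorem~\ref{thm:main} and Corollary~\ref{cor:derived} apply, and we recover the consistency theorem for dimer models.
\end{exam}

\begin{exam}
Take the double of an extended Dynkin quiver, add a loop $u_i$ at each vertex, and let $\delta$ be the minimal imaginary root. For $k\geq1$ put
$$
W=\Big(\sum_iu_i\Big)\sum_a[a,a^*]-\sum_ic_iu_i^{k+1},\qquad\sum_i\delta_ic_i=0.
$$
These are the homogeneous $N=1$ ADE quivers of \cite{CKV01,QVB10}. Give the loops charge $2$ and the other arrows charge $k$, so that $w=2k+2$. The entries of $\delta$ at the neighbours of $i$ add up to $2\delta_i$, and hence
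$$
\beta_i=(2k+2)\delta_i+2(1-k)\delta_i-4\delta_i=0.
$$
There is a three-parameter family of simple representations of dimension vector $\delta$ on which the central element $\sum_iu_i$ is not constant \cite[\S 2.2]{QVB10}. We recover the main results of \cite{QVB10} for these superpotentials, with no use of a skew group algebra.
\end{exam}

\begin{exam}
The quiver with one vertex and three loops of charge $1$, with $w=3$, has $\beta=0$. For $W=0$ and $\alpha=1$ the Higgs branch is $\Cx^3$, but $A$ is a free algebra. So generic decoupling cannot be omitted. For $W=xyz+xzy$ and $\alpha=2$ the theorem applies, and $A$ is a noncommutative domain. So the twist does occur.

Finally, take two vertices $0,1$, loops $y,z$ at $0$, and arrows $b\colon0\to1$ and $c\colon1\to0$. Let $W=cb[y,z]$ and $\alpha=(1,1)$. For any R-charge,
$$
\beta_1=-\beta_0=r_b+r_c>0.
$$
The element $cb+bc$ is central and $\beta_0+\beta_1=0$, so $\Vs=\Cx^4$ is decoupled. Here $X=\Cx^3$ and $\Lambda$ is a ring of $2\times2$ matrices over $R$, whereas $A$ has the free algebra $\Cx\langle y,z\rangle$ as a quotient. Thus the equation $a=c$, which is enough for Theorem~\ref{thm:higgs}, cannot replace the vanishing of the individual beta functions in Theorem~\ref{thm:main}.
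\end{exam}

\end{document}
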